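\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\bv}[1]{\mathbf{#1}}

\begin{document}
\title[Finite recursions for Laurent coefficients]{Finite Recursions for the Laurent Coefficients of Meromorphic Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

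\begin{abstract}
We show that the Laurent coefficients of a meromorphic modular form, on any cofinite Fuchsian group and at any point, are up to two factorials the constant terms of polynomials in one variable satisfying a linear quasi-recursion of finite length. This improves a theorem of Bogo, Li and Schwagenscheidt, whose recursion for $\SL_2(\Zb)$ involves all earlier terms and an infinite auxiliary sequence. For arithmetic groups we prove that two factorials are necessary: one suffices if and only if the form is holomorphic at the point.
\end{abstract}
\maketitle

\section{Introduction}

A modular form can be expanded around any point of the upper half-plane $\Hb$. At CM points these expansions carry arithmetic information, and on a compact Shimura curve they replace the missing Fourier series.

Let $\Gamma\subset\SL_2(\Rb)$ be a discrete subgroup of finite covolume, and let $g\neq0$ be a meromorphic modular form for $\Gamma$, meromorphic also at the cusps. We allow any weight $k\in\Rb$ and any multiplier system. Let $N\ge0$ be the order of the pole of $g$ at $z_0=x_0+iy_0\in\Hb$, where $N=0$ means that $g$ is holomorphic there. We fix $\Omega\in\Cb^\times$ and write
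\begin{equation}\label{eq:Laurent}
(1-w)^{-k}g(z)=\Omega^k\sum_{m\ge-N}c_mX^m,\qquad w=\frac{z-z_0}{z-\overline{z}_0},\quad X=-4\pi y_0\Omega^2w.
\end{equation}
For a form on $\SL_2(\Zb)$ with algebraic Fourier coefficients, the $c_m$ are algebraic if $z_0$ is a CM point and $\Omega$ is its Chowla--Selberg period (see \cite[Section 6.3]{Zag08}).

In that situation, and for $N=0$, Rodriguez--Villegas and Zagier \cite{VZ93} obtained the $c_m$ as special values of polynomials $q_m(t)$ such that $(m+1)q_{m+1}$ is a linear combination of $q_m'$, $q_m$ and $q_{m-1}$ with polynomial coefficients. The finiteness of this ``quasi-recursion'' underlies the periodicity and non-vanishing theorems of O'Sullivan and Risager \cite{OR13}. Baba and Granath \cite{BG12} found an analogue for the Shimura curve of discriminant $6$, and Voight and Willis \cite[Remark 2.6]{VW14} asked for recursions on other Shimura curves. Recently Geng \cite{Gen26} gave non-linear recursions of unbounded length for the weight two eigenforms on the curves $X_0^D(1)$ of genus one and two.

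Poles were treated by Bogo, Li and Schwagenscheidt. For $\Gamma=\SL_2(\Zb)$ and a CM point $z_0$, they proved in \cite[Theorem 1.1]{BLS23} that $c_m=q_m(t_0)$ for polynomials satisfying a recursion of the shape
\begin{equation}\label{eq:BLS}
(m+1+N)q_{m+1}=*\,q_m'+*\,q_m+*\,q_{m-1}-N\sum_{j=-N}^m(-1)^{m-j}\bigl(h_{m-j}+*\,h_{m-j-1}+*\,h_{m-j-2}\bigr)q_j .
\end{equation}
Here each $*$ is a polynomial, and the $h_j$ are the Laurent coefficients of an auxiliary form with a simple pole, which are computed first by a non-linear recursion. So for $N\geq 1$ the recursion has unbounded length and infinitely many parameters.

We show that both features can be removed, for every group and every point. Call a sequence $(b_n)_{n\ge0}$ \emph{quasi-recursive} if $b_n=q_n(0)$ for polynomials $q_n\in\Cb[x]$ satisfying
\begin{equation}\label{eq:QR}
q_n(x)=\sum_{i=1}^{L}\sum_{j=0}^{J}C_{ij}(n,x)\,q_{n-i}^{(j)}(x)\qquad(n\ge L)
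\end{equation}
with fixed $L,J$ and fixed polynomials $C_{ij}$ in two variables.

\begin{theorem}\label{thm:finite}
For all $\Gamma$, $g$ and $z_0$ as above, the sequence $n!\,(n+N)!\,c_{n-N}$ is quasi-recursive. That is,
\[
(1-w)^{-k}g(z)=\Omega^k\sum_{n\ge0}\frac{q_n(0)}{n!\,(n+N)!}X^{n-N}
\]
with polynomials $q_n$ satisfying \eqref{eq:QR}. If $N=0$, then $n!\,c_n$ is already quasi-recursive. If the $c_m$ are algebraic, then the $q_n$ and $C_{ij}$ can be chosen with algebraic coefficients.
\end{theorem}

Collecting $L$ consecutive polynomials in a vector, we find that $c_m$ is the first entry of $\bv q_m(0)$, where
\begin{equation}\label{eq:system}
(m+1+N)(m+1+2N)\,\bv q_{m+1}=M(m,x,\partial_x)\,\bv q_m
\end{equation}
for a matrix $M$ of differential operators with polynomial coefficients. The leading coefficient is quadratic, while in \cite{VZ93} and in \eqref{eq:BLS} it is linear. Our second result shows that this cannot be avoided. We write $(\alpha)_n=\alpha(\alpha+1)\cdots(\alpha+n-1)$.

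\begin{theorem}\label{thm:sharp}
Let $\Gamma$ be arithmetic, and let $g$ have a pole at $z_0$, which need not be a CM point. Then for no $\alpha\in\Cb\setminus\Zb_{\le0}$ do the numbers $(\alpha)_n\,c_{n-N}$, $n\geq0$, lie in a finitely generated subring of $\Cb$.

Consequently, the $c_m$ are not the values at a fixed point of the first entries of polynomial vectors $\bv q_m$, in any number of variables, satisfying
\begin{equation}\label{eq:linear}
P(m)\,\bv q_m=\sum_{i=1}^LM_i(m)\,\bv q_{m-i}\qquad(m\gg0),
\end{equation}
where $P\ne0$ is a polynomial of degree at most one and the $M_i$ are matrices of differential operators whose coefficients are polynomials in $m$ and the variables.
\end{theorem}

Thus, at a pole on a modular curve or a Shimura curve, the least possible degree of the leading coefficient is exactly two.

\begin{example}
For $\SL_2(\Zb)$, Proposition \ref{prop:explicit} gives an explicit recursion with five earlier terms and a monomial whose coefficient obeys an ordinary finite recurrence. For $g=-2^8\Delta/E_4^2$ at $z_0=e^{2\pi i/3}$, with $\Omega^6=E_6(z_0)$, it yields
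\[
(1-w)^{-4}g(z)=\Omega^4\Bigl(\frac43X^{-2}+\frac1{12}\,\frac{X}{3!}+\frac{649}{2^6\cdot3^3\cdot7}\,\frac{X^4}{6!}+\cdots\Bigr).
\]
The first two terms agree with \cite[Example 1.5]{BLS23}. The prime $7$ in the third term is an instance of the denominators behind Theorem \ref{thm:sharp}.
\end{example}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm:finite} applies to Shimura curves of any genus over any totally real field, and to all the theta lifts considered in \cite{BLS23}. To write the recursion down one needs equations for the curve, its Schwarzian and $g$. We do not discuss how to find these.
\item In contrast to \eqref{eq:BLS}, higher derivatives may occur in \eqref{eq:QR}. Remark \ref{rmk:first} gives a vector-valued variant with first derivatives only.
\item We do not know whether Theorem \ref{thm:sharp} holds for non-arithmetic groups.
\end{enumerate}
\end{remark}

To prove Theorem \ref{thm:finite}, we cancel the pole with $(z-z_0)^N$ instead of a power of a modular function, and lower the weight by $N$. The three-term recursion of \cite{VZ93} then applies unchanged, but its initial term is an infinite power series. For the Bernoulli numbers the analogous step gives the Akiyama--Tanigawa algorithm \cite{Kan00}. To return to polynomials, we read the coefficients $r_{n,j}$ of the resulting power series along the lines $2n+j=\mathrm{const}$. The initial series then enters one coefficient at a time, and its differential equation generates these coefficients.

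To prove Theorem \ref{thm:sharp}, we use the Serre--Tate coordinate at an ordinary prime to compare the $c_m$ with Bernoulli numbers. This follows the spirit of Katz's treatment of the Bernoulli--Hurwitz numbers \cite{Kat75}. For holomorphic forms at CM points, the link between \eqref{eq:Laurent} and Serre--Tate coordinates is well known (see e.g.\ \cite{Mor11}).

Section \ref{sec:prelim} recalls the recursion of \cite{VZ93} and collects some facts on quasi-recursive sequences and abelian varieties. Section \ref{sec:rec} contains the proof of Theorem \ref{thm:finite} and the formulas for $\SL_2(\Zb)$. Theorem \ref{thm:sharp} is proved in Section \ref{sec:denom}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The recursion of Rodriguez--Villegas and Zagier}
We need this recursion for functions that are not modular, so we include a proof. Put $D=\frac1{2\pi i}\partial_z$. Let $t,f,\varphi$ be holomorphic near $z_0$, such that $t$ has a simple zero at $z_0$ and
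\begin{equation}\label{eq:normal}
f(z_0)=\Omega,\qquad\varphi(z_0)=\frac1{4\pi y_0}.
\end{equation}
We regard holomorphic germs at $z_0$ as power series in $t$, and a prime on them denotes $\partial_t$. Set
\begin{equation}\label{eq:ai}
a_1=\frac{Dt}{f^2},\qquad a_2=\frac{Df/f-\varphi}{f^2},\qquad a_3=\frac{D\varphi-\varphi^2}{f^4}.
\end{equation}

\begin{lemma}\label{lem:RVZ}
Let $F$ be holomorphic near $z_0$ and $\kappa\in\Rb$. Define $r_{-1}=0$, $r_0=F/f^\kappa$ and
\begin{equation}\label{eq:RVZ}
r_{n+1}=a_1r_n'+(\kappa+2n)a_2r_n+n(n+\kappa-1)a_3r_{n-1}.
\end{equation}
Then $(1-w)^{-\kappa}F(z)=\Omega^\kappa\sum_{n\ge0}r_n(0)X^n/n!$.
\end{lemma}

\begin{proof}
Let $s=1+\varphi(z)Y$ and $\tilde z=z+Y/(2\pi is)$, and put
\[
\Psi(z,Y)=s^{-\kappa}F(\tilde z)=\sum_{n\ge0}F_n(z)\frac{Y^n}{n!},\qquad\Psi_1=s^{-\kappa-2}(DF)(\tilde z).
\]
We have $\partial_Y\Psi=\Psi_1-\kappa\varphi\Psi/s$ and $D\Psi=(s^2-Y^2D\varphi)\Psi_1-\kappa Y(D\varphi)\Psi/s$. Eliminating $\Psi_1$ gives, with $\Phi=D\varphi-\varphi^2$,
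\[
D\Psi=(1+2\varphi Y-\Phi Y^2)\partial_Y\Psi+\kappa(\varphi-\Phi Y)\Psi .
\]
Hence $F_{n+1}=DF_n-(\kappa+2n)\varphi F_n+n(n+\kappa-1)\Phi F_{n-1}$, and so $F_n=f^{\kappa+2n}r_n$. At $z=z_0$ and $Y=-4\pi y_0w$ we have $s=1-w$, and $\tilde z=z_0+2iy_0w/(1-w)$ is the point with coordinate $w$. This proves the claim.
\end{proof}

\subsection{Quasi-recursive sequences}
If $b_n$ is quasi-recursive, so is $\lambda\mu^nb_n$ for $\lambda,\mu\in\Cb$. A quasi-recursive sequence lies in a finitely generated ring, namely the one generated by the coefficients of the $C_{ij}$ and of $q_0,\dots,q_{L-1}$. It is enough to check \eqref{eq:QR} for large $n$, since we may increase $L$ by adding zero terms.

\begin{lemma}\label{lem:scalar}
\begin{enumerate}
\item Let $\bv v_n\in\Cb[x]^d$ satisfy $\bv v_n=\sum_{i=1}^LM_i(n)\bv v_{n-i}$ for large $n$, where the $M_i$ are matrices of differential operators with coefficients polynomial in $n$ and $x$. Then for every constant row vector $\Lambda$, the sequences $\Lambda\bv v_n(0)$ and $\Lambda\bv v_{2n}(0)$ are quasi-recursive.
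\item For a quasi-recursive sequence of algebraic numbers, the data in \eqref{eq:QR} can be chosen over $\overline\Qb$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After stacking $L$ consecutive vectors, we may assume $\bv v_{n+1}=M(n)\bv v_n$ for large $n$. The vectors $\bv v_{2n}$ satisfy such a relation too, with the matrix $M(2n+1)M(2n)$. So it suffices to treat $q_n=\Lambda\bv v_n$.

The ring $\mathcal D=\Cb[\mathsf n,x]\langle\partial_x\rangle$, with $\mathsf n$ central, is a polynomial ring over the Weyl algebra and hence left Noetherian. Put $\Lambda_i=\Lambda M(\mathsf n+i-1)\cdots M(\mathsf n)\in\mathcal D^d$, so that $q_{n+i}=\Lambda_i(n)\bv v_n$ for large $n$. The chain of submodules $\mathcal D\Lambda_0+\dots+\mathcal D\Lambda_i$ stabilizes. Thus $\Lambda_l=\sum_{i<l}C_i\Lambda_i$ for some $l$ and some $C_i\in\mathcal D$, and $q_{n+l}=\sum_{i<l}C_i(n)q_{n+i}$ for large $n$.

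(2) The coefficients of the $C_{ij}$ and of all $q_n$ lie in a finitely generated $\overline\Qb$-algebra. By the Nullstellensatz it has a $\overline\Qb$-algebra homomorphism to $\overline\Qb$. Applying it preserves \eqref{eq:QR} and fixes the numbers $q_n(0)$.
\end{proof}

Changing $\Omega$ multiplies $c_m$ by $\lambda\mu^m$ for some $\lambda,\mu\neq0$. In view of Lemma \ref{lem:scalar}(2), we may therefore choose $\Omega$ freely in the proofs of both theorems. We may also replace $\Gamma$ by a subgroup of finite index, which can be taken torsion-free by Selberg's lemma.

\subsection{Abelian varieties}\label{subsec:AV}
The following two known results are used only in Section \ref{sec:denom}.

Let $\Gamma$ be arithmetic. Up to conjugation, it is commensurable with the norm one group of an order in a quaternion algebra over a totally real field which is split at exactly one real place. Choose a CM quadratic extension $E$ of this field inside the algebra. The algebra is then a hermitian plane over $E$, of signature $(1,1)$ at one place and definite at the others, and its norm one group is the special unitary group.

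By Shimura's construction \cite{Shi63} (see also \cite[Section 3]{YZ18}), after passing to a torsion-free subgroup of finite index, the algebraic curve $\Gamma\backslash\Hb$ carries a polarized abelian scheme $\Ac$ with an action of $\Oc_E$ and the following properties.
\begin{enumerate}
\item[(A1)] The Rosati involution induces complex conjugation on $E$. In the decomposition $H^1_\dR(\Ac)=\bigoplus_\tau H_\tau$ over the embeddings $\tau$ of $E$, each $H_\tau$ has rank $2$, and $\Fil^1H_\tau$ has rank $1$ for exactly one conjugate pair $\tau_0,\overline\tau_0$.
\item[(A2)] In a suitable horizontal basis of the pull-back of $H:=H_{\tau_0}$ to $\Hb$, the line $\Fil^1H$ is spanned by $(z,1)$.
\end{enumerate}
For subgroups of $\SL_2(\Zb)$ one can take the tensor product of the universal elliptic curve with $\Oc_E$.

Next, let $p$ be an odd prime, $W=W(\overline{\mathbb F}_p)$, and let $\Ac$ be an abelian scheme over $W[[t]]$ with ordinary closed fibre. By \cite[Section 4.3]{Kat81} (see also \cite[Section 1.4]{Del81}), $H^1_\dR(\Ac)$ has a basis $(\xi_i,\eta_j)$ such that the $\eta_j$ form a basis of $\Fil^1$ and the Gauss--Manin connection is given by
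\begin{equation}\label{eq:ST}
\nabla\xi_i=0,\qquad\nabla\eta_j=\sum_i\xi_i\otimes d\log q_{ij},\qquad q_{ij}\in1+(p,t)W[[t]].
\end{equation}
The $q_{ij}$ are the Serre--Tate parameters. The $\xi_i$ and the $\eta_j$ may be any bases of two canonical $\Zb_p$-modules, which come from the \'etale Tate modules of the closed fibre and its dual and are stable under $\mathrm{End}(\Ac)$.

\section{Finite recurrences for Laurent coefficients}\label{sec:rec}

\subsection{Removing the pole}
Let $t,f,\varphi$ be as in \eqref{eq:normal}, and put $u=2\pi i\,\Omega\,(z-z_0)f$.

\begin{proposition}\label{prop:pole}
The power series $u$ is determined by
\begin{equation}\label{eq:u}
(a_1\partial_t+a_2)(a_1\partial_t-a_2)u=a_3u,\qquad u(0)=0,\quad a_1(0)u'(0)=1.
\end{equation}
If $r_n$ is the solution of \eqref{eq:RVZ} with $\kappa=k-N$ and $r_0=u^Ng/f^k$, then $r_n(0)=n!\,c_{n-N}$.
\end{proposition}

\begin{proof}
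Take $F=2\pi i\Omega(z-z_0)$ and $\kappa=-1$ in the proof of Lemma \ref{lem:RVZ}. Then $r_0=u$ and $\Psi$ is linear in $Y$. So $r_2=0$, which is the differential equation. The initial conditions follow from $a_1u'=Du/f^2$.

Now take $F=(2\pi i\Omega(z-z_0))^Ng$ and $\kappa=k-N$. Since $2\pi i\Omega(z-z_0)(1-w)=X/\Omega$, we have $(1-w)^{-\kappa}F=\Omega^{\kappa}\sum_{n\geq0}c_{n-N}X^n$, and Lemma \ref{lem:RVZ} gives the second claim.
\end{proof}

\subsection{From power series to polynomials}
We write $[y]_i=y(y-1)\cdots(y-i+1)$. For $T\in\Zb$ we define operators on $\Cb[x]$ by
\begin{equation}\label{eq:nusigma}
\nu=\frac{T-x\partial_x}2,\qquad\sigma=N+\frac{T+x\partial_x}2 .
\end{equation}
They always act on the whole expression to their right. If $T=2n+j$, they multiply $x^j$ by $n$ and by $n+j+N$, respectively.

\begin{proposition}\label{prop:shear}
Let $\bv r_n\in\Cb[[t]]^d$ satisfy
\[
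\bv r_n=U(n,t)\bv r_{n-1}'+V(n,t)\bv r_{n-1}\qquad(n\ge1)
\]
with polynomial matrices $U,V$. Suppose that $t^N\bv r_0=S_0\bv y$ for a constant matrix $S_0$ and a vector $\bv y$ of power series such that $\rho\bv y'=S\bv y$, where $S$ is a polynomial matrix, $\rho\in\Cb[t]$ and $\rho(0)=1$. Then the entries of $(n+N)!\,\bv r_n(0)$ are quasi-recursive. If $N=0$, so are the entries of $\bv r_n(0)$.
\end{proposition}

\begin{proof}
Write $\bv r_n=\sum_j\bv r_{n,j}t^j$, $U=\sum_iU_i(n)t^i$ and $V=\sum_iV_i(n)t^i$. Put
\[
\bv s_{n,j}=(n+j+N)!\,\bv r_{n,j}\quad(n,j\ge0),\qquad\bv p_T(x)=\sum_{2n+j=T}\bv s_{n,j}x^j,
\]
with $\bv s_{n,j}=0$ if $n<0$ or $j<0$. Each $\bv p_T$ is a vector of polynomials, and
\[
\bv p_{2n}(0)=(n+N)!\,\bv r_n(0).
\]
For $n\ge1$ and $j\ge0$, the recursion for $\bv r_n$ says
\[
\bv s_{n,j}=\sum_i\Bigl([n+j+N]_i\,U_i(n)\,(j-i+1)\,\bv s_{n-1,j-i+1}+[n+j+N]_{i+1}\,V_i(n)\,\bv s_{n-1,j-i}\Bigr).
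\]
For $n\le0$ the right-hand side is zero. If $T=2n+j$, then $(j-i+1)\bv s_{n-1,j-i+1}$ is the coefficient of $x^j$ in $x^i\bv p_{T-1-i}'$, and $\bv s_{n-1,j-i}$ is its coefficient in $x^i\bv p_{T-2-i}$. If $T-j$ is odd, these coefficients vanish. Therefore
\begin{equation}\label{eq:shear}
\bv p_T=\bv s_{0,T}x^T+\sum_i\Bigl([\sigma]_i\,U_i(\nu)\,x^i\bv p'_{T-1-i}+[\sigma]_{i+1}\,V_i(\nu)\,x^i\bv p_{T-2-i}\Bigr).
\end{equation}

The first term is $S_0\bv z_T$, where $\bv z_T=\bv y^{(T+N)}(0)\,x^T$. Differentiating $\rho\bv y'=S\bv y$ a total of $l$ times gives
\begin{equation}\label{eq:Leibniz}
\bv y^{(l+1)}(0)=\sum_{i\ge0}\binom liS^{(i)}(0)\,\bv y^{(l-i)}(0)-\sum_{i\ge1}\binom li\rho^{(i)}(0)\,\bv y^{(l+1-i)}(0).
\end{equation}
These sums have bounded length. Taking $l=T+N-1$ and multiplying by $x^T$ expresses $\bv z_T$ through a fixed number of its predecessors, with coefficients polynomial in $T$ and $x$. Together with \eqref{eq:shear}, this shows that Lemma \ref{lem:scalar}(1) applies to the vectors $(\bv p_T,\bv z_T)$. The first claim follows.

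If $N=0$, then $\bv r_n=\rho^{-n}Q_n\bv y$ for the polynomial matrices defined by $Q_0=S_0$ and
\[
Q_n=U\bigl(\rho Q_{n-1}'-(n-1)\rho'Q_{n-1}+Q_{n-1}S\bigr)+\rho VQ_{n-1}.
\]
Since $\bv r_n(0)=Q_n(0)\bv y(0)$, the second claim follows from Lemma \ref{lem:scalar}(1), applied to the vector of all entries of $Q_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}
Assume that $\Gamma$ is torsion-free. Let $\mathcal C$ be the compactification of $\Gamma\backslash\Hb$, and denote the image of $z_0$ in $\mathcal C$ again by $z_0$. Let $\Sigma\subset\mathcal C$ be the finite set consisting of the cusps and of the zeros and poles of $g$ other than $z_0$.

A general member of a complete linear system of large degree is reduced and avoids $\Sigma\cup\{z_0\}$. Its sum with $z_0$ still moves without base points. Hence there is a modular function $t$ whose zeros are simple, include $z_0$ and avoid $\Sigma$. We take
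\[
f=(Dt)^{1/2},\qquad\varphi=Df/f,\qquad\Omega=f(z_0).
\]
Replacing $t$ by $t/(1+\beta t)$ keeps the zeros and changes $\varphi(z_0)$ by $-\beta\,Dt(z_0)$, so we may assume \eqref{eq:normal}. Then $a_1=1$, $a_2=0$, and $a_3=-\frac12\{z,t\}$ is a modular function, where $\{\,,\}$ is the Schwarzian derivative. Equation \eqref{eq:u} becomes $u''=a_3u$. Let $\kappa$ and $r_n$ be as in Proposition \ref{prop:pole}.

The finite values of $t$ on $\Sigma$ and at its ramification points are non-zero. Choose $\rho\in\Cb[t]$ with $\rho(0)=1$ vanishing at all of them. Let $Z\subset\mathcal C$ be the open set where $t\neq\infty$ and $\rho(t)\ne0$. Its coordinate ring $\Oc$ is a finitely generated module over $\Oc_0=\Cb[t,1/\rho]$. As $t$ is unramified on $Z$ and $Z$ contains no cusps, $\Oc$ is stable under $\partial_t$ and contains $a_3$.

Put $\psi=g/f^k$. The differential $d\log\psi=d\log g-\frac k2d\log Dt$ is $\Gamma$-invariant, so $\psi'/\psi$ is a modular function. It is regular on $Z\setminus\{z_0\}$. Let $I$ be the fractional $\Oc$-ideal of modular functions $h$ that are regular on $Z\setminus\{z_0\}$ and for which $h\psi$ is holomorphic at $z_0$. Then $t^N\in I$, and $I\psi$ is stable under $\partial_t$ because $(h\psi)'=(h'+h\psi'/\psi)\psi$. It follows that the $\Oc$-module
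\[
\mathcal M=\sum_{i=0}^NI\psi\,u^i(u')^{N-i}\subset\Cb[[t]]
\]
is finitely generated over $\Oc_0$, is stable under $\partial_t$, and contains $t^Nr_0$.

Let $\bv e$ be a column vector of $\Oc_0$-generators of $\Oc$ with first entry $1$. Let $\bv y$ be a vector of $\Oc_0$-generators of $\mathcal M$ that includes the entries of $t^Nr_0\bv e$. There are matrices $S_1,S_2,S_3$ over $\Oc_0$ with
\[
\bv e'=S_1\bv e,\qquad a_3\bv e=S_2\bv e,\qquad\bv y'=S_3\bv y .
\]
After replacing $\rho$ by a power, the matrices $\rho S_i$ are polynomial. By \eqref{eq:RVZ}, the vectors $\bv x_n=\rho^nr_n\bv e$ satisfy
\[
\bv x_{n+1}=\rho\bv x_n'-(n\rho'+\rho S_1)\bv x_n+n(n+\kappa-1)\rho^2S_2\bv x_{n-1},\qquad \bv x_{-1}=0.
\]
So Proposition \ref{prop:shear} applies to $\bv r_n=(\bv x_n,(n+\kappa-1)\bv x_{n-1})$. The first entry of $\bv r_n(0)$ is $r_n(0)=n!\,c_{n-N}$, which gives the first two assertions of the theorem. The last one is Lemma \ref{lem:scalar}(2). \qed

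\begin{remark}\label{rmk:first}
In this proof $U$ does not depend on $n$, and $V$ has degree at most one in $n$. Suppose we use the weights $(2n+j+N)!$ in the definition of $\bv s_{n,j}$. Then $[\sigma]_i$ and $[\sigma]_{i+1}$ in \eqref{eq:shear} are replaced by the scalars $[T+N]_{i+1}$ and $[T+N]_{i+2}$. We obtain a finite system involving only first derivatives, in which the first entry of $\bv p_{2n}(0)$ is $n!\,(2n+N)!\,c_{n-N}$.
\end{remark}

\subsection{Example: Modular forms on $\SL_2(\Zb)$}
Here the $a_i$ can be chosen to be polynomials, as in \cite{VZ93}. If $E_4(z_0)=0$, take $f=E_6^{1/6}$, $t=E_4/f^4$ and $\varphi=E_2/12$. Ramanujan's differential equations give
\[
a_1=\frac{t^3-1}3,\qquad a_2=-\frac{t^2}{12},\qquad a_3=-\frac t{144}.
\]
At any other point, take $f=E_4^{1/4}$, $s=E_6/f^6$, $t=s-s(z_0)$ and $\varphi=E_2/12-\gamma f^2$, with the constant $\gamma$ fixed by \eqref{eq:normal}. Then
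\[
a_1=\frac{s^2-1}2,\qquad a_2=\gamma-\frac s{12},\qquad a_3=-\frac1{144}+\frac{\gamma s}6-\gamma^2 .
\]
In both cases put $\Omega=f(z_0)$ and $a_l=\sum_ia_{l,i}t^i$. We assume that $g$ has trivial multiplier, so that $g/f^k$ is a rational function of $t$.

\begin{proposition}\label{prop:explicit}
Let $\kappa=k-N$ and $e_T=(t^Nu^Ng/f^k)^{(T+N)}(0)$. With $\nu,\sigma$ as in \eqref{eq:nusigma}, define $p_T=0$ for $T<0$ and
\begin{align*}
p_T=e_Tx^T+\sum_i\Bigl(a_{1,i}[\sigma]_i\,x^ip'_{T-1-i}&+a_{2,i}(\kappa+2\nu-2)[\sigma]_{i+1}\,x^ip_{T-2-i}\\
&+a_{3,i}(\nu-1)(\nu+\kappa-2)[\sigma]_{i+2}\,x^ip_{T-4-i}\Bigr)
\end{align*}
for $T\geq0$. Then $p_{2n}(0)=n!\,(n+N)!\,c_{n-N}$. Only $p_{T-1},\dots,p_{T-5}$ occur on the right, and the $e_T$ satisfy a monic linear recurrence of finite length with coefficients polynomial in $T$.
\end{proposition}

\begin{proof}
Apply the computation leading to \eqref{eq:shear} directly to \eqref{eq:RVZ}. The term involving $r_{n-2}$ contributes $s_{n-2,j-i}$, which is the coefficient of $x^j$ in $x^ip_{T-4-i}$, with the factor $[n+j+N]_{i+2}$. The value of $p_{2n}(0)$ comes from Proposition \ref{prop:pole}. For the last claim, note that $t^Ng/f^k$ is a rational function regular at $0$. By \eqref{eq:u}, the vector $\bv y$ with entries $u^i(u')^{N-i}$ and $t^Nu^Ng/f^k$ satisfies a system $\rho\bv y'=S\bv y$ with $\rho(0)=1$. Now use \eqref{eq:Leibniz}, and eliminate the other entries as in Lemma \ref{lem:scalar}(1), over the Noetherian ring $\Cb[\mathsf n]$.
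\end{proof}

\begin{example}
Let $g=-2^8\Delta/E_4^2$ and $z_0=e^{2\pi i/3}$, so $N=\kappa=2$ and $g/f^4=\frac4{27}(1-t^3)/t^2$. Equation \eqref{eq:u} reads $(t^3-1)u''+3t^2u'+\frac7{16}tu=0$ with $u'(0)=-3$. Its symmetric square shows that $\omega_j=(u^2)^{(j)}(0)$ satisfies
\[
\omega_{j+3}=(2j+1)\bigl(j^2+j+\tfrac78\bigr)\omega_j-j(j-1)^2(j-2)\bigl(j^2-2j-\tfrac54\bigr)\omega_{j-3}\qquad(j\geq0),
\]
with $\omega_2=18$ and $\omega_j=0$ for $j<2$. We have $e_T=\frac4{27}(\omega_{T+2}-[T+2]_3\,\omega_{T-1})$ and
\[
p_T=e_Tx^T-\frac13p_{T-1}'+[\sigma]_3\Bigl(\frac13x^3p_{T-4}'-\frac\nu6x^2p_{T-4}-\frac{\nu(\nu-1)}{144}xp_{T-5}\Bigr).
\]
This gives
\[
p_0=\tfrac83,\quad p_1=p_2=0,\quad p_3=-\tfrac{205}3x^3,\quad p_4=\tfrac{125}3x^2,\quad p_5=-30x,
\]
and then $p_6(0)=10$ and $p_{12}(0)=6490/3$. Dividing $p_{2n}(0)$ by $n!\,(n+2)!$ produces the expansion stated in the introduction.
\end{example}

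\section{Denominators of Laurent coefficients}\label{sec:denom}

\subsection{Ordinary primes}
The next lemma is proved by the method of Serre, Katz and Ogus \cite{Ogu82}. Closely related statements appear in \cite{Noo95,Fit20}, and we claim no novelty for it.

\begin{lemma}\label{lem:ordinary}
Let $K$ be a number field containing a Galois closure of $E$. Let $A/K$ be a polarized abelian variety with an $\Oc_E$-action satisfying \textup{(A1)}. Then $A$ has good ordinary reduction at infinitely many primes $\mathfrak p$ with $K_{\mathfrak p}=\Qb_p$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a prime of good non-ordinary reduction with $K_{\mathfrak p}=\Qb_p$. Then $p$ splits completely in $E$. So the $p$-divisible group of the reduction is a product, indexed by $\tau$, of groups of height $2$ and dimension $\operatorname{rk}\Fil^1H_\tau$. The factors of dimension $0$ or $2$ are \'etale or multiplicative. The remaining two are dual up to isogeny, by the polarization. As the reduction is not ordinary, both have slope $1/2$. Thus each factor has a single slope.

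Let $\Fr$ be the Frobenius endomorphism. The commutative semisimple algebra $E[\Fr]$ has degree at most $2$ over $E$. Suppose the degree is $2$, and let $\Fr'$ be the conjugate of $\Fr$ over $E$. The algebra $E[\Fr]\otimes\Qb_p$ acts faithfully on the rational Dieudonn\'e module, so the statement on slopes shows that $\Fr/\Fr'$ is a unit above $p$. It is also a unit at all other finite places, and all its complex absolute values are $1$. Hence it is a root of unity of bounded order. In either case, $\Fr^s\in E$ for an integer $s\geq1$ independent of $\mathfrak p$.

Suppose the lemma is false, and fix a prime $l$. The primes just considered then have density one. By Chebotarev's theorem, the $s$-th power of every element of the image of Galois in $\mathrm{GL}(V_lA)$ lies in $E\otimes\Qb_l$. The $s$-th powers in an $l$-adic Lie group contain an open subgroup. So over some finite extension $K'$, the Galois group acts through $E\otimes\Qb_l$. By Faltings' theorem \cite{Fal83}, $\mathrm{End}(A_{K'})\otimes\Qb_l$ is the commutant of this action. Hence the centralizer of $E$ in $\mathrm{End}(A_{K'})\otimes\Qb$ is central simple of dimension $4$ over $E$. It therefore acts irreducibly on the plane $H_{\tau_0}\otimes K'$. But it preserves the line $\Fil^1$, a contradiction.
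\end{proof}

\subsection{A von Staudt theorem}
Let $v_p$ be the valuation with $v_p(p)=1$, and $W=W(\overline{\mathbb F}_p)$.

\begin{proposition}\label{prop:Staudt}
Let $N\geq1$ and $p>\max(2,N)$. Suppose that
\[
\ell=\frac{\lambda X}{1+\mu X},\qquad t=\sum_{i\ge1}\gamma_i(e^\ell-1)^i,\qquad\sum_{m\ge-N}c_mX^m=t^{-N}\sum_{n\ge0}g_n\frac{X^n}{n!},
\]
where $\mu,\gamma_i,g_n\in W$ and $\lambda,\gamma_1,g_0\in W^\times$. If $n$ is a sum of $p-1$ distinct powers $p^i$ with $i\ge1$, then $v_p(n!\,c_{n-N})=-1$.
\end{proposition}

\begin{proof}
Let $\varpi^{p-1}=p$, substitute $X=\varpi Y$, and work modulo $\varpi$ in $W[\varpi]((Y))$. Since $v_p(j!)\le(j-1)/(p-1)$ for $j\geq1$, the series $\epsilon(Y)=(e^{\varpi Y}-1)/\varpi$ is integral, and $\sum g_jX^j/j!\equiv g_0$. Also $\ell/\varpi\equiv\lambda Y$, so that
\[
t/\varpi=\sum_{i\geq1}\gamma_i\varpi^{i-1}\epsilon(\ell/\varpi)^i\equiv\gamma_1\epsilon(\lambda Y).
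\]
Both sides are $Y$ times a unit of $W[\varpi][[Y]]$. Therefore
\[
\sum_{j\ge0}\varpi^jc_{j-N}Y^{j-N}\equiv g_0\gamma_1^{-N}\epsilon(\lambda Y)^{-N}.
\]
From $\partial_Y\epsilon=1+\varpi\epsilon\equiv1$ and $p>N$ we get
\[
\epsilon^{-N}\equiv\frac{(-1)^{N-1}}{(N-1)!}\,\partial_Y^{N-1}\epsilon^{-1},\qquad\text{where}\quad\epsilon^{-1}=\sum_{j\ge0}\frac{\varpi^jB_j}{j!}Y^{j-1}
\]
and the $B_j$ are the Bernoulli numbers. Comparing coefficients gives
\[
\varpi^nc_{n-N}\equiv(-1)^{N-1}g_0\gamma_1^{-N}\lambda^{n-N}\binom{n-1}{N-1}\frac{\varpi^nB_n}{n!}.
\]
For $n$ as in the statement, the binomial coefficient is a unit because $p\mid n$ and $p>N$. The sum of the $p$-adic digits of $n$ is $p-1$, so $v_p(\varpi^n/n!)=1$ by Legendre's formula. Since $p-1$ divides $n$, the von Staudt--Clausen theorem gives $v_p(B_n)=-1$. Hence $\varpi^nc_{n-N}$ is a unit, and $v_p(n!\,c_{n-N})=-1$.
\end{proof}

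\subsection{Proof of Theorem \ref{thm:sharp}}
Suppose that the numbers $(\alpha)_nc_{n-N}$ lie in a finitely generated ring. Let $\Gamma$, $\Ac$ and $H$ be as in Section \ref{subsec:AV}, and let $t$ be a modular function with a simple zero at $z_0$. Write
\begin{equation}\label{eq:tg}
t=\sum_{n\ge1}t_n\frac{X^n}{n!},\qquad t^N\sum_{m\geq-N}c_mX^m=\sum_{n\ge0}g_n\frac{X^n}{n!},\qquad t_1g_0\ne0 .
\end{equation}
By the holomorphic case of Theorem \ref{thm:finite}, applied to $t$ and $t^Ng$, the $t_n$ and $g_n$ lie in a finitely generated ring.

Let $\omega$ be an algebraic section generating $\Fil^1H$ near $z_0$, and let $\nabla_t=\nabla_{\partial_t}$. By (A2), the sections $\omega,\nabla_t\omega$ form a basis of $H$ near $z_0$. So there is a relation $\nabla_t^2\omega+\beta_1\nabla_t\omega+\beta_0\omega=0$. The coordinates of $\omega$ in a horizontal basis solve $y''+\beta_1y'+\beta_0y=0$, so their ratio has Schwarzian derivative $2\beta_0-\beta_1'-\frac12\beta_1^2$. By (A2), and since $X$ is a M\"obius function of $z$,
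\begin{equation}\label{eq:Schwarz}
\{X,t\}=2\beta_0-\beta_1'-\tfrac12\beta_1^2 .
\end{equation}

\emph{Step 1: Specialization.} Choose a finitely generated ring $R\subset\Cb$ containing $\alpha$, $t_1^{-1}$, $g_0^{-1}$ and all $t_n$, $g_n$, $(\alpha)_nc_{n-N}$. We let it contain also the integers of the Galois closure of $E$ and the inverse of its discriminant. After enlarging $R$, the following are defined over $R$: a Zariski neighbourhood of $z_0$, the point $z_0$, the \'etale coordinate $t$, the scheme $\Ac$ with its polarization and $\Oc_E$-action, and $\omega$. We may assume that $\omega$ generates $\Fil^1H$ and that $\omega,\nabla_t\omega$ is a basis of $H$ on this model. Completing along $z_0$ gives an abelian scheme over $R[[t]]$, and \eqref{eq:tg} and \eqref{eq:Schwarz} are identities of formal series over $R\otimes\Qb$.

There is a homomorphism $R\to\overline\Qb$ under which the image of $\alpha$ is not in $\Zb_{\le0}$. If $\alpha$ is algebraic, any homomorphism will do. If it is transcendental, all but finitely many algebraic numbers occur as its image, by Chevalley's theorem. The image of $R$ lies in $\Oc_K[1/M]$ for a number field $K$ and an integer $M\geq1$. Apply Lemma \ref{lem:ordinary} to the fibre over $K$ at $t=0$. We obtain a prime $p>\max(2,N)$ and a homomorphism $R\to\Zb_p\subset W$ such that the resulting abelian scheme over $W[[t]]$ has ordinary closed fibre.

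We apply this homomorphism, extended to $R\otimes\Qb$, to all our data and keep the notation. Then \eqref{eq:tg} and \eqref{eq:Schwarz} still hold, $t_1$ and $g_0$ are units, and
\begin{equation}\label{eq:integral}
\alpha\in\Zb_p\setminus\Zb_{\le0},\qquad(\alpha)_nc_{n-N}\in\Zb_p\quad\text{for all }n\geq0.
\end{equation}

\emph{Step 2: The Serre--Tate coordinate.} The summand $H$ is cut out by an idempotent of $\Oc_E\otimes\Zb_p$. Choose the bases in \eqref{eq:ST} compatibly with this idempotent. We get a basis $\xi,\eta$ of $H$, with $\eta$ generating $\Fil^1H$, such that $\nabla\xi=0$ and $\nabla\eta=\xi\otimes d\log q$ for some $q\in W[[t]]^\times$. Since $\omega$ is a unit multiple of $\eta$, the pair $\eta,\nabla_t\eta$ is a basis. Thus $q'(0)\in W^\times$.

Put $\ell=\log(q/q(0))\in W[1/p][[t]]$. The basis $\xi,\ \eta-\ell\xi$ is horizontal, and the coordinates of $\omega$ in it have ratio $\ell$. Hence $\{\ell,t\}=\{X,t\}$ by \eqref{eq:Schwarz}. As $\ell$ and $X$ vanish at $t=0$, it follows that $\ell=\lambda X/(1+\mu X)$. Comparing the coefficients of $X$ and $X^2$, and using $p>2$, we find $\lambda\in W^\times$ and $\mu\in W$. Finally, $e^\ell-1=q/q(0)-1$ lies in $tW[[t]]$ and has unit linear coefficient. Inverting this series gives $t=\sum_{i\geq1}\gamma_i(e^\ell-1)^i$ with $\gamma_i\in W$ and $\gamma_1\in W^\times$. So Proposition \ref{prop:Staudt} applies.

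\emph{Step 3: The choice of $n$.} Since $\alpha-1$ is not a negative integer, infinitely many of its $p$-adic digits differ from $p-1$. Choose $p-1$ such positions $i\ge1$, and let $n$ be the sum of the corresponding powers $p^i$. No carry occurs when $n$ is added to $\alpha-1$. By Lucas' theorem, $(\alpha)_n/n!=\binom{\alpha-1+n}{n}$ is a $p$-adic unit. Proposition \ref{prop:Staudt} now gives $v_p((\alpha)_nc_{n-N})=-1$, contradicting \eqref{eq:integral}. This proves the first assertion.

\emph{Step 4: Recursions.} Suppose that \eqref{eq:linear} holds and $P(m)\neq0$ for all $m\ge m_0\geq0$. By induction, the coefficients of $P(m_0)\cdots P(m)\,\bv q_m$ lie in a finitely generated ring. Hence so do the numbers $P(m_0)\cdots P(m)\,c_m$. We may assume that $P$ is monic. If $P(m)=m+N+\alpha-1$ with $\alpha\notin\Zb_{\le0}$, the product $P(m_0)\cdots P(m)$ is a non-zero constant times $(\alpha)_{m+N}$. Otherwise it is an integer dividing $(m+N)!=(1)_{m+N}$. Both cases contradict the first assertion. \qed

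\begin{remark}
At a CM point, the second factorial can be traded for an exponential factor, as in the classical passage from Bernoulli numbers to tangent numbers. Assume that $k\in\Zb$ and that the multiplier is trivial. Let $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\SL_2(\Rb)$ be an element of infinite order in the commensurator of $\Gamma$ that fixes $z_0$, and put $\delta=(cz_0+d)^{-1}$. Then $g|_k\gamma$ has Laurent coefficients $\delta^{k+2m}c_m$. So $g|_k\prod_{j=1}^N(\delta^{2j-k}\gamma-1)$, with the product formed in the group ring, is holomorphic at $z_0$ and modular for a subgroup of finite index. By Theorem \ref{thm:finite}, the sequence $m!\,c_m\prod_{j=1}^N(\delta^{2(m+j)}-1)$ is quasi-recursive.
\end{remark}

\begin{thebibliography}{BLS23}

\bibitem[BG12]{BG12}
S.~Baba and H.~Granath.
\newblock Differential equations and expansions for quaternionic modular forms in the discriminant 6 case.
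\newblock {\em LMS J. Comput. Math.}, 15:385--399, 2012.

\bibitem[BLS23]{BLS23}
G.~Bogo, Y.~Li, and M.~Schwagenscheidt.
\newblock Laurent expansions of meromorphic modular forms.
\newblock arXiv preprint, July 2023.

\bibitem[Del81]{Del81}
P.~Deligne.
\newblock Cristaux ordinaires et coordonn\'ees canoniques.
\newblock In {\em Surfaces alg\'ebriques}, Lecture Notes in Math. 868, pages 80--137. Springer, 1981.

\bibitem[Fal83]{Fal83}
G.~Faltings.
\newblock Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern.
\newblock {\em Invent. Math.}, 73:349--366, 1983.

\bibitem[Fit20]{Fit20}
F.~Fit\'e.
\newblock Ordinary primes for some varieties with extra endomorphisms.
\newblock arXiv:2005.10185, 2020.

\bibitem[Gen26]{Gen26}
J.~Geng.
\newblock Recurrence formulas for Taylor expansions at CM points on genus-one and genus-two Shimura curves.
\newblock arXiv:2611.28257, 2026.

\bibitem[Kan00]{Kan00}
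M.~Kaneko.
\newblock The Akiyama--Tanigawa algorithm for Bernoulli numbers.
\newblock {\em J. Integer Seq.}, 3, Article 00.2.9, 2000.

\bibitem[Kat75]{Kat75}
N.~M. Katz.
\newblock The congruences of Clausen--von Staudt and Kummer for Bernoulli--Hurwitz numbers.
\newblock {\em Math. Ann.}, 216:1--4, 1975.

\bibitem[Kat81]{Kat81}
N.~M. Katz.
\newblock Serre--Tate local moduli.
\newblock In {\em Surfaces alg\'ebriques}, Lecture Notes in Math. 868, pages 138--202. Springer, 1981.

\bibitem[Mor11]{Mor11}
A.~Mori.
\newblock Power series expansions of modular forms and their interpolation properties.
\newblock {\em Int. J. Number Theory}, 7:529--577, 2011.

\bibitem[Noo95]{Noo95}
R.~Noot.
\newblock Abelian varieties---Galois representation and properties of ordinary reduction.
\newblock {\em Compositio Math.}, 97:161--171, 1995.

\bibitem[Ogu82]{Ogu82}
A.~Ogus.
\newblock Hodge cycles and crystalline cohomology.
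\newblock In {\em Hodge cycles, motives, and Shimura varieties}, Lecture Notes in Math. 900. Springer, 1982.

\bibitem[OR13]{OR13}
C.~O'Sullivan and M.~S. Risager.
\newblock Non-vanishing of Taylor coefficients and Poincar\'e series.
\newblock {\em Ramanujan J.}, 30:67--100, 2013.

\bibitem[Shi63]{Shi63}
G.~Shimura.
\newblock On analytic families of polarized abelian varieties and automorphic functions.
\newblock {\em Ann. of Math.}, 78:149--192, 1963.

\bibitem[VW14]{VW14}
J.~Voight and J.~Willis.
\newblock Computing power series expansions of modular forms.
\newblock In {\em Computations with modular forms}, pages 331--361. Springer, 2014.

\bibitem[VZ93]{VZ93}
F.~Rodriguez Villegas and D.~Zagier.
\newblock Square roots of central values of Hecke $L$-series.
\newblock In {\em Advances in number theory (Kingston, ON, 1991)}, pages 81--99. Oxford Univ. Press, 1993.

\bibitem[YZ18]{YZ18}
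X.~Yuan and S.-W. Zhang.
\newblock On the averaged Colmez conjecture.
\newblock {\em Ann. of Math.}, 187:533--638, 2018.

\bibitem[Zag08]{Zag08}
D.~Zagier.
\newblock Elliptic modular forms and their applications.
\newblock In {\em The 1-2-3 of modular forms}, pages 1--103. Springer, 2008.

\end{thebibliography}
\end{document}
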